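\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label={\rm(\arabic*)}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\dm}{\mathrm{dm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\allowdisplaybreaks

\title{Uniform asymptotics for the rank moments of unimodal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove asymptotic formulas for the $k$-th absolute moment of the rank of unimodal, Durfee unimodal, and semi-strict unimodal sequences of size $n$. They hold for all real $k\ge0$ at once, with relative error $O(1/(k+\sqrt n))$. This determines exactly when the formulas of Bringmann, Jennings-Shaffer, and Mahlburg for fixed $k$ remain true. For semi-strict sequences we also answer a question of these authors by showing that the centered rank has a Gumbel limit, and we find the asymptotic number of sequences of every possible rank.
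\end{abstract}

\maketitle

\section{Introduction and statement of results}

The asymptotic enumeration of unimodal sequences is a classical subject (see \cite{Wr}), and their statistics have received much attention in recent years \cite{Br,BB,BJM,BK}. Bringmann, Jennings-Shaffer, and Mahlburg \cite{BJM} found the main term of each fixed moment of the rank for three families of such sequences. In this article we allow the order of the moment to depend on the size in an arbitrary way.

A \emph{unimodal sequence} of size $n$ consists of positive integers
\[
a_1\le\dots\le a_r\le\overline c\ge b_s\ge\dots\ge b_1
\]
with sum $n$ and a marked peak $c$. Its \emph{rank} is $s-r$. It is a \emph{Durfee unimodal sequence} if $b_s\le c-d$, where $d$ is the side of the Durfee square of the partition formed by the $a_j$. It is \emph{semi-strict} if $a_1<\dots<a_r<c>b_s$. We write $u(m,n)$, $v(m,n)$, and $\dm(m,n)$ for the numbers of sequences of size $n$ and rank $m$ in these three families, and $u(n)$, $v(n)$, and $\dm(n)$ for the sums over $m$. With $(a)_n:=\prod_{j=0}^{n-1}(1-aq^j)$, the generating functions are (see \cite{BJM,KL2})
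\begin{gather*}
U(\zeta;q)=\sum_{n\ge0}\frac{q^n}{(\zeta q)_n(\zeta^{-1}q)_n},\qquad
V(\zeta;q)=\sum_{n\ge0}\frac{(q^{n+1})_nq^n}{(\zeta q)_n(\zeta^{-1}q)_n},\\
D(\zeta;q)=\sum_{n\ge0}\frac{(-\zeta^{-1}q)_n}{(\zeta q)_n}q^{n+1}.
\end{gather*}
For real $k\ge0$ and $\nu$, and with $0^0:=1$, define
\begin{gather*}
u_k^+(n):=\sum_{m\in\Z}|m|^ku(m,n),\qquad v_k^+(n):=\sum_{m\in\Z}|m|^kv(m,n),\\
\dm_k^+(n;\nu):=\sum_{m\in\Z}|m-\nu|^k\dm(m,n).
\end{gather*}
For $k\in\N_0$ we also set $\dm_k(n):=\sum_m m^k\dm(m,n)$. The signed odd moments of the first two families vanish by symmetry.

Let $\eta(k):=\sum_{j\ge1}(-1)^{j-1}j^{-k}$ for $k>0$, and $\eta(0):=\frac12$. Theorem 1.1 and Corollary 1.3 of \cite{BJM} give the main terms of $u(n)$, $v(n)$, and $\dm(n)$, and show that for fixed $k\in\N_0$
\begin{gather}
\frac{u_k^+(n)}{u(n)}\sim2\eta(k)\Gamma(k+1)\bigg(\frac{\sqrt{3n}}{\pi}\bigg)^k,\qquad
\frac{v_k^+(n)}{v(n)}\sim2\eta(k)\Gamma(k+1)\bigg(\frac{\sqrt{3n}}{\pi}\bigg)^k,\label{oldUV}\\
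\frac{\dm_k(n)}{\dm(n)}\sim\bigg(\frac{\sqrt n\log(n)}{\pi}\bigg)^k.\label{oldD}
\end{gather}
Bringmann and Nazaroglu \cite{BN} proved an exact formula for $u(n)$. Building on their work, Bridges and Bringmann \cite{BB} refined \eqref{oldUV}, for each fixed even $k$, to asymptotic series with polynomial error. We know of no earlier result for growing $k$, and of no refinement of \eqref{oldD}.

Our formulas involve one series for each family, namely
\begin{gather*}
A_u(q):=\frac{1-q}{(q)_\infty^2}\sum_{r\ge0}(-1)^rq^{\frac{r(r+5)}2},\qquad
A_v(q):=\frac{1-q}{(q)_\infty^2}\sum_{r\ge0}q^{3r^2+5r}\left(1-q^{2r+2}\right),\\
A_d(q):=\frac{(-q^2)_\infty}{(1+q^3)(q)_\infty}.
\end{gather*}
Put $\kappa:=\frac{\pi^2}3$ for $A_u$ and $A_v$, and $\kappa:=\frac{\pi^2}4$ for $A_d$. If $A$ is one of these series and $N\ge1$, set
\begin{equation}\label{saddle}
\Lambda:=\sqrt{k^2+4\kappa N},\qquad w:=\frac{k+\Lambda}{2N},\qquad
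\M_k(A,N):=\frac{A(e^{-w})e^{Nw}}{w^k\sqrt{2\pi\Lambda}}.
\end{equation}
Finally, for $\re(X)>0$ let
\[
\Psi_k(X):=\int_{-\infty}^\infty|t|^k\exp\left(-t-Xe^{-t}\right)dt.
\]

\begin{theorem}\label{thm:main}
The following hold for all sufficiently large $n$ and all real $k\ge0$, with absolute implied constants.
\begin{enumerate}
\item We have
\[
u_k^+(n)=2\eta(k)\Gamma(k+1)\M_k(A_u,n-1)\left(1+O\left(\frac1{k+\sqrt n}\right)\right).
\]
\item We have
\[
v_k^+(n)=2\eta(k)\Gamma(k+1)\M_k(A_v,n-1)\left(1+O\left(\frac1{k+\sqrt n}\right)\right).
\]
\item Let $0\le\nu\le\frac1\pi\sqrt n\log(n)$ and $N=n-2-\nu$. With $w$ as in \eqref{saddle}, we have
\[
\dm_k^+(n;\nu)=\Psi_k\left(\frac{e^{-\nu w}}{2w}\right)\M_k(A_d,N)\left(1+O\left(\frac{1+\nu^2/n}{k+\sqrt n}\right)\right).
\]
For $k\in\N_0$, the formula with $\nu=0$ also holds for $\dm_k(n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For fixed even $k$, the series in \cite{BB} are far more accurate than parts (1) and (2). What is new in these parts is the uniformity. The error term in (1) cannot be reduced uniformly in $k$. Indeed, if $n$ is fixed and $k\to\infty$, then $u_k^+(n)$ equals $2(n-1)^k$ with an exponentially small relative error, while Stirling's formula shows that the main term is $2(n-1)^k(1+\frac1{12k}+O_n(k^{-2}))$.
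\end{remark}

Theorem \ref{thm:main} yields the exact range of validity of \eqref{oldUV} and \eqref{oldD}.

\begin{corollary}\label{cor:range}
Let $n\to\infty$ and $k=k(n)\ge0$.
\begin{enumerate}
\item If $k/n^{1/4}\to\lambda\in[0,\infty]$, then in each formula of \eqref{oldUV} the left side divided by the right side tends to $\exp(-\frac{\sqrt3}{4\pi}\lambda^2)$. Thus each formula holds if and only if $k=o(n^{1/4})$.
\item If $k\in\N_0$ and $2k/\log(n)\to s\in[0,\infty]$, then the left side of \eqref{oldD} divided by the right side tends to $\pi^{-s}\Gamma(1-s)$ for $s<1$, and to infinity for $s\ge1$. Thus \eqref{oldD} holds if and only if every limit point of $k/\log(n)$ in $[0,\infty]$ is $0$ or $\frac14$.
\end{enumerate}
\end{corollary}

By \eqref{oldD}, the semi-strict rank is concentrated near $\frac1\pi\sqrt n\log(n)$; Bridges \cite{Br} related this to the limit shape of the sequences. The second remark after Proposition 1.2 of \cite{BJM} asks for the distribution around this value, in analogy with the Erd\H os--Lehner theorem for partitions \cite{EL}. We answer this question in total variation. Set
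\[
\beta:=\frac\pi{2\sqrt n},\qquad\mu:=\frac{2\sqrt n}\pi\log\left(\frac{\sqrt n}\pi\right),\qquad t_m:=\beta(m-\mu).
\]

\begin{theorem}\label{thm:Gumbel}
As $n\to\infty$, we have
\[
\sum_{m\in\Z}\left|\frac{\dm(m,n)}{\dm(n)}-\beta\exp\left(-t_m-e^{-t_m}\right)\right|\ll\frac{\log(n)^2}{\sqrt n}.
\]
In particular, the proportion of semi-strict unimodal sequences of size $n$ with rank at most $\frac1\pi\sqrt n\log(n)+x\sqrt n$ tends to $\exp(-\frac1\pi e^{-\pi x/2})$.
\end{theorem}

Our last result reaches both ends of this distribution. Write $A_d(q)=\sum_{j\ge0}a_d(j)q^j$ and
\[
P(\zeta;q):=\frac{(-\zeta^{-1}q)_\infty}{(\zeta q)_\infty},\qquad \ell:=n-\binom{\max(-m,0)+2}2.
\]
For $n\ge2$ we have $\dm(m,n)=0$ unless $\ell\ge0$ and $m\le n-2$. In particular, the rank is at least $-\sqrt{2n}$.

\begin{theorem}\label{thm:point}
Let $n\to\infty$ and $m=m(n)\le n-2$.
\begin{enumerate}
\item If $t_m\ge-C$ for a constant $C$, then
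\[
\dm(m,n)=a_d(n-2-m)\exp\left(-e^{-t_m}\right)\left(1+O_C\left(\frac{\log(n)^2}{\sqrt n}\right)\right).
\]
Here $a_d(N)\sim\frac1{32N}e^{\pi\sqrt N}$ as $N\to\infty$.
\item Suppose that $t_m\to-\infty$ and $\ell\to\infty$. Then
\[
F(\alpha,w):=\log P\left(e^\alpha;e^{-w}\right)-(m-1)\alpha+nw\qquad(w>0,\ \alpha<w)
\]
has a unique minimum point $(\alpha,w)$. If $\mathcal H$ is the Hessian determinant of $F$ there, then
\[
\dm(m,n)\sim\frac{e^{F(\alpha,w)}}{2\pi\left(1+e^{2\alpha}\right)\sqrt{\mathcal H}}.
\]
\item If $m<0$ and $0\le\ell\le|m|+1$, then $\dm(m,n)$ is the number of partitions of $\ell$.
\end{enumerate}
\end{theorem}

Every sequence of pairs with $\dm(m,n)\ne0$ and $n\to\infty$ has a subsequence in one of these three cases.

The proof of Theorem \ref{thm:main} starts from alternating series for the sequences of fixed rank. For $k\le\log(n)^2$ we estimate these series uniformly in the rank and apply Wright's Circle Method \cite{Wr}. For larger $k$ only their first terms matter, and Perron's formula applies. Both arguments lead to the saddle point \eqref{saddle}. Liu and Zhou \cite{LZ,Zh} used uniform estimates of this kind, and a similar division into ranges, to count partitions with a given rank or crank. The proof of Theorem \ref{thm:point} (2) uses Fristedt's independent random variables \cite{Fr}, as in Romik's treatment of Szekeres' formula \cite{Ro}.

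Section \ref{sec:pre} collects the generating functions and the analytic tools. We treat unimodal and Durfee unimodal sequences in Section \ref{sec:UV}, and the semi-strict moments in Section \ref{sec:D}. Theorems \ref{thm:Gumbel} and \ref{thm:point} are proved in Section \ref{sec:point}.

\section{Preliminary facts}\label{sec:pre}

We write $q=e^{-z}$, and on the line $\re(z)=w$ we write $z=w+iy$. The letter $\delta$ denotes a positive absolute constant that may change from line to line. For each family, $A(q)=\sum_ja(j)q^j$ is the associated series, with $a(j):=0$ for $j<0$.

\subsection{Generating functions for fixed rank}

According to the family, let $R_m(q)$ denote $\sum_{n\ge1}u(m,n)q^n$, $\sum_{n\ge1}v(m,n)q^n$, or $\sum_{n\ge2}\dm(m,n)q^n$. Set
\[
T(\zeta;q):=\sum_{r\ge1}\chi(r)\zeta^rq^{\frac{r^2-1}b}.
\]
For $U$ we take $b=8$ and the nontrivial character $\chi$ modulo $4$. For $V$ we take $b=3$ and the nontrivial character modulo $3$. By \cite[Proposition 2.1]{KL1} and \cite[Proposition 3.1]{KL2}, each of $U$ and $V$ is the sum of
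\[
\frac{T(\zeta;q)}{(\zeta q)_\infty(\zeta^{-1}q)_\infty}
\]
and a power series in $\zeta$ with constant term $1$. Garvan's formula for the crank \cite{Ga} states that
\[
\frac1{(\zeta q)_\infty(\zeta^{-1}q)_\infty}=\frac1{(q)_\infty^2}\sum_{m\in\Z}\zeta^m\sum_{j\ge1}(-1)^{j-1}q^{\frac{j(j-1)}2+j|m|}\left(1-q^j\right).
\]
Taking the coefficient of $\zeta^{-m}$, we find for these two families and $m\ge0$ that
\begin{equation}\label{RUV}
R_m(q)=R_{-m}(q)=\frac1{(q)_\infty^2}\sum_{j\ge1}(-1)^{j-1}q^{\frac{j(j-1)}2+jm}\left(1-q^j\right)T\left(q^j;q\right).
\end{equation}
The term $j=1$ is $q^{m+1}A(q)$.

For semi-strict sequences let $P_n:=(-\zeta^{-1}q)_n/(\zeta q)_n$. Then
\[
\left(1-\zeta q^{n+1}\right)P_{n+1}-\left(1-\zeta q^n\right)P_n=\left(\zeta+\zeta^{-1}q\right)q^nP_n.
\]
Summing over $n\ge0$ recovers an identity from \cite[Section 6]{BJM},
\begin{equation}\label{Dprod}
D(\zeta;q)=\frac{q\left(P(\zeta;q)+\zeta-1\right)}{\zeta+\zeta^{-1}q}.
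\end{equation}
On $|\zeta|=1$, both $q(\zeta-1)/(\zeta+\zeta^{-1}q)$ and $B(\zeta):=q(-\zeta^{-1}q)_\infty/(\zeta+\zeta^{-1}q)$ are power series in $\zeta^{-1}$. By Euler's identities, the coefficient of $\zeta^r$ in $1/(\zeta q)_\infty$ is, for $r\geq 0$,
\[
\frac{q^r(q^{r+1})_\infty}{(q)_\infty}=\frac1{(q)_\infty}\sum_{j\ge1}\frac{(-1)^{j-1}q^{\frac{j(j-1)}2+jr}}{(q)_{j-1}}.
\]
Multiplying by $B(\zeta)$ therefore inserts $B(q^{-j})$ into the $j$-th term. For $m\ge1$ this gives
\begin{equation}\label{RD}
R_m(q)=\frac1{(q)_\infty}\sum_{j\ge1}(-1)^{j-1}\frac{q^{\frac{j(j+1)}2+jm+1}(-q^{j+1})_\infty}{(1+q^{2j+1})(q)_{j-1}}.
\end{equation}
Here the term $j=1$ is $q^{m+2}A(q)$.

In \eqref{RUV} and \eqref{RD} the terms with $j\ge2$ are divisible by $q^{2m}$. Hence every coefficient of $A$ counts sequences of some large rank, and so it is non-negative. Also $a(0)=1$. Appending a part $1$ on the right of a semi-strict sequence, and repeating this, shows that
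\begin{equation}\label{mono}
\dm(m,n)\le\dm(m+1,n+1)\le a_d(n-2-m)\qquad(n\ge2,\ m\in\Z).
\end{equation}

\subsection{Asymptotic results}

Let $z\to0$ with $|y|\le w$. The modular transformation of Dedekind's eta function gives $(q)_\infty=\sqrt{2\pi/z}\,e^{-\pi^2/(6z)}(1+O(w))$. For fixed real $c$ and $d>0$, Euler--Maclaurin summation (see \cite[Proposition 2.2]{BJM}) gives
\[
\sum_{r\ge0}e^{-dz(r+c)^2}=\frac12\sqrt{\frac\pi{dz}}+\frac12-c+O(w).
\]
We complete the square in $T(q^j;q)$ and apply this to each residue class of $r$. Since $\chi$ has mean zero, we obtain for fixed $j$ that
\begin{equation}\label{Tasym}
T\left(q^j;q\right)=L+O(w),
\end{equation}
where $L=\frac12$ for $U$ and $L=\frac13$ for $V$. It follows that, up to factors $1+O(w)$,
\begin{equation}\label{Aasym}
A_u(q)=\frac{z^2}{4\pi}e^{\frac\kappa z},\qquad A_v(q)=\frac{z^2}{6\pi}e^{\frac\kappa z},\qquad A_d(q)=\frac18\sqrt{\frac z\pi}\,e^{\frac\kappa z}.
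\end{equation}
The function $A^*(z):=A(e^{-z})e^{-\kappa/z}$ is bounded on each half-plane $\re(z)\ge w_0>0$, and $A^*(w)\ge e^{-\kappa/w}$. Together with \eqref{Aasym}, this shows that for all $w>0$
\begin{equation}\label{disc}
A^*(z)\ll A^*(w)\qquad\text{if }|z-w|\le\tfrac w2.
\end{equation}

We often use the inequalities
\begin{equation}\label{elem}
x^k\le\Gamma(k+1)e^x\quad(x,k\ge0),\qquad\quad\left|1+e^{-\tau z}\right|\ge\tfrac12\quad(\tau\ge0,\ |y|\le w).
\end{equation}
The first follows from $\Gamma(k+1)\ge\int_x^\infty t^ke^{-t}dt$. For the second, either $\tau w\le1$ and $\re(e^{-\tau z})>0$, or $|e^{-\tau z}|\le e^{-1}$.

\begin{lemma}\label{lem:minor}
If $w$ is small and $w^{4/3}\le|y|\le\pi$, then $A(q)$ and $R_m(q)$ are $O(\exp(\frac\kappa w-\delta w^{-1/3}))$, uniformly in $m\in\Z$.
\end{lemma}

\begin{proof}
Let $|\zeta|=1$. In $-\log(\zeta q)_\infty=\sum_{j\ge1}\frac{\zeta^jq^j}{j(1-q^j)}$ we keep the denominator of the first term and estimate the others trivially. This gives
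\[
\frac1{|(\zeta q)_\infty|}\le\exp\left(\frac{|q|}{|1-q|}-\frac{|q|}{1-|q|}\right)\prod_{j\ge1}\frac1{1-|q|^j}\ll\exp\left(\frac{\pi^2}{6w}-\delta w^{-\frac13}\right),
\]
because $|1-q|^2=(1-|q|)^2+4|q|\sin^2(\frac y2)\ge(1-|q|)^2(1+\delta w^{2/3})$. The sum in \eqref{RUV} is $w^{-O(1)}$, as is its first term, which settles the first two families. For the third we also use $(-\zeta^{-1}q)_\infty\ll e^{\pi^2/(12w)}$ and $|\zeta+\zeta^{-1}q|\gg w$. These bound $A_d(q)$ and \eqref{Dprod}, and hence the coefficients of \eqref{Dprod} in $\zeta$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $k,\nu\ge0$, and let $h\in C^1[0,\infty)$ be such that $h$ and $h'$ decay exponentially. Then
\[
\bigg|\sum_{m\ge0}|m-\nu|^kh(m)-\int_0^\infty|\tau-\nu|^kh(\tau)d\tau\bigg|\le\nu^k|h(0)|+2\int_0^\infty|\tau-\nu|^k|h'(\tau)|d\tau.
\]
\end{lemma}

\begin{proof}
Put $\phi(\tau):=|\tau-\nu|^k$. The left side is at most the total variation of $\phi h$, which is at most $\int\phi|h'|+\int|\phi'||h|$. Integration by parts on $[0,\nu]$ and on $[\nu,\infty)$ bounds the last integral by $\nu^k|h(0)|+\int\phi|h'|$.
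\end{proof}

We next give a form of the saddle point method that is uniform in $k$.

\begin{lemma}\label{lem:saddle}
Let $\Lambda$ and $w$ be as in \eqref{saddle}, and suppose that $\Lambda^{-2/5}\le\vartheta\le\frac\rho2\le\frac14$. If $G$ is holomorphic with $|G(z)|\le G_0$ for $|z-w|\le\rho w$, then
\[
\frac1{2\pi}\int_{-\vartheta w}^{\vartheta w}G(z)\frac{A(q)e^{Nz}}{z^{k+1}}dy=\M_k(A,N)\left(G(w)+O\left(\frac{G_0}{\rho^2\Lambda}\right)\right).
\]
Moreover, $\int_{-\vartheta w}^{\vartheta w}|A(q)e^{Nz}z^{-k-1}|dy\ll\M_k(A,N)$.
\end{lemma}

\begin{proof}
We have $Nw=\frac{\Lambda+k}2$ and $\frac\kappa w=\frac{\Lambda-k}2$. With $z=w(1+it)$ this gives $z^{-k}e^{Nz+\kappa/z}=w^{-k}e^{\Lambda+\phi(t)}$, where
\[
\phi(t)=-k\log(1+it)+iNwt-\frac\kappa w\frac{it}{1+it}=-\frac{\Lambda t^2}2+i\lambda t^3+O\left(\Lambda t^4\right)
\]
and $\lambda:=\frac k3+\frac\kappa w\le\Lambda$. Furthermore,
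\[
\re(\phi(t))=-\frac k2\log\left(1+t^2\right)-\frac\kappa w\frac{t^2}{1+t^2}\le-\frac{\Lambda t^2}4.
\]
With \eqref{disc}, this proves the second claim. It also gives
\[
e^{\phi(t)}=e^{-\frac{\Lambda t^2}2}\left(1+i\lambda t^3\right)+O\left(\left(\Lambda t^4+\Lambda^2t^6\right)e^{-\frac{\Lambda t^2}4}\right).
\]
By \eqref{disc} and Cauchy's estimates, there is $g\ll G_0/\rho$ such that for $|t|\le\vartheta$
\[
G(z)\frac{wA^*(z)}{zA^*(w)}=G(w)+gt+O\left(G_0\rho^{-2}t^2\right).
\]
We multiply the last two formulas and integrate over $|t|\le\vartheta$. The odd terms vanish, and the result is $\sqrt{2\pi/\Lambda}\,(G(w)+O(G_0\rho^{-2}\Lambda^{-1}))$. Multiplying by $A^*(w)w^{-k}e^\Lambda/(2\pi)$ gives the first claim.
\end{proof}

In the proof of Theorem \ref{thm:main} we always have $\frac n2\le N\le n$, so that
\[
\Lambda\asymp k+\sqrt n,\qquad w\asymp\frac\Lambda n.
\]
If $k>\log(n)^2$, then every fixed power of $n$ or $\Lambda$ is $e^{o(k)}$, uniformly as $n\to\infty$.

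\begin{lemma}\label{lem:Perron}
If $n$ is large, $\frac n2\le N\le n$, and $k>\log(n)^2$, then
\[
\sum_{j<N}a(j)(N-j)^k=\Gamma(k+1)\M_k(A,N)\left(1+O\left(\Lambda^{-1}\right)\right).
\]
\end{lemma}

\begin{proof}
By Perron's formula the sum equals $\frac{\Gamma(k+1)}{2\pi}\int_{-\infty}^\infty A(q)e^{Nz}z^{-k-1}dy$. For $|y|\le\frac w4$ we apply Lemma \ref{lem:saddle} with $G=1$ and $\rho=\frac12$. Since $|A(q)|\le A(e^{-w})$, the rest of the integral is at most
\[
\frac{A(e^{-w})e^{Nw}}{w^k}\int_{|t|\ge\frac14}\left(1+t^2\right)^{-\frac{k+1}2}dt\ll e^{-\delta k}\sqrt\Lambda\,\M_k(A,N).\qedhere
\]
\end{proof}

\section{Unimodal and Durfee unimodal sequences}\label{sec:UV}

We treat the two families together. The first step is an estimate for the double sum \eqref{RUV} that is uniform in $m$. For a single false theta function, estimates of this type are due to Liu and Zhou \cite{LZ}.

\begin{lemma}\label{lem:UV}
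If $w$ is small and $|y|\le w$, then uniformly for $m\ge0$
\[
R_m(q)=q^{m+1}A(q)\left(\frac1{(1+q^m)^2}+O(w)\right).
\]
\end{lemma}

\begin{proof}
Consider the entire function $f(x):=e^{-zx(x-1)/2}(1-e^{-xz})T(e^{-xz};q)$. Suppose that $x_0\ge0$ and $|x-x_0|\le w^{-1/2}$. The partial sums of $\chi$ are bounded, so partial summation gives
\begin{align*}
T\left(e^{-xz};q\right)&\ll\int_0^\infty\left|\frac\partial{\partial r}e^{-z\left(xr+\frac{r^2}b\right)}\right|dr\\
&\ll\int_0^\infty w\left(x_0+w^{-\frac12}+r\right)e^{-wx_0r-\frac{wr^2}{2b}}dr\ll1.
\end{align*}
Also $1-e^{-xz}\ll wx_0+w^{1/2}$ and $e^{-zx(x-1)/2}\ll e^{-wx_0^2/4}$. Hence $f(x)\ll w^{1/2}e^{-wx_0^2/5}$, and Cauchy's estimate gives $f^{(4)}(x_0)\ll w^{5/2}e^{-wx_0^2/5}$. If $\Delta$ denotes the forward difference operator, it follows that
\begin{equation}\label{diff}
\sum_{j\ge0}\left|\Delta^4f(j)\right|\ll w^2.
\end{equation}

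Put $Q:=q^m$ and $S(f):=\sum_{j\ge0}(-Q)^jf(j)$. Since $f(0)=0$, equation \eqref{RUV} says that $(q)_\infty^2R_m(q)=-S(f)$. Four applications of Euler's transformation $(1+Q)S(f)=f(0)-QS(\Delta f)$ give
\[
S(f)=\sum_{r=1}^3\frac{(-Q)^r\Delta^rf(0)}{(1+Q)^{r+1}}+\frac{Q^4}{(1+Q)^4}S\left(\Delta^4f\right).
\]
By \eqref{Tasym} we have $f(j)=Ljz+O(w^2)$ for $0\le j\le3$. Thus $\Delta^2f(0)$ and $\Delta^3f(0)$ are $O(w^2)$. Using \eqref{elem} and \eqref{diff}, we obtain
\[
(q)_\infty^2R_m(q)=\frac{Qf(1)}{(1+Q)^2}+O\left(|Q|w^2\right).
\]
The lemma follows, because $f(1)=q(q)_\infty^2A(q)$ and $|f(1)|\asymp w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(1)} and {\rm(2)}]
Let $r(m,n)$ be $u(m,n)$ or $v(m,n)$. Take $N=n-1$ and $w$ as in \eqref{saddle}, and write $\M:=\M_k(A,N)$.

First suppose that $k\le\log(n)^2$, so that $w\asymp\Lambda^{-1}\asymp n^{-1/2}$. By Cauchy's theorem,
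\begin{equation}\label{Cauchy}
\sum_{m\in\Z}|m|^kr(m,n)=\frac1{2\pi}\int_{-\pi}^\pi\sum_{|m|\le n}|m|^kR_m(q)e^{nz}dy.
\end{equation}
We have $n^k\le\exp(\log(n)^3)$ and $\M\gg n^{-2}e^\Lambda$. By Lemma \ref{lem:minor}, the range $|y|\ge w^{4/3}$ therefore contributes $O(\M\exp(-\delta n^{1/6}))$.

Now let $|y|\le w^{4/3}$. Then $|z|^{k+1}\asymp w^{k+1}$. We insert Lemma \ref{lem:UV} and extend the sum to all $m$, which adds an exponentially small amount. We then apply Lemma \ref{lem:sum} with $\nu=0$ to the main term and to the error term. This gives
\begin{align*}
\sum_{|m|\le n}|m|^kR_m(q)&=qA(q)\left(2\int_0^\infty\frac{\tau^ke^{-\tau z}}{(1+e^{-\tau z})^2}d\tau+O\left(\frac{\Gamma(k+1)}{w^k}\right)\right)\\
&=qA(q)\frac{\Gamma(k+1)}{z^{k+1}}\big(2\eta(k)+O(w)\big).
\end{align*}
Here we used $\int_0^\infty t^ke^{-t}(1+e^{-t})^{-2}dt=\eta(k)\Gamma(k+1)$, which also shows that $\eta(k)\ge\frac14$. The claim now follows from \eqref{Cauchy} and both parts of Lemma \ref{lem:saddle}, with $G=1$, $\rho=\frac12$, and $\vartheta=w^{1/3}$.

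Next suppose that $k>\log(n)^2$. We have $(1-e^{-w})^{-1}\ll\sqrt n$. On the whole circle $|q|=e^{-w}$ we also have $|T(q^j;q)|\le|q|/(1-|q|)$ and, by \eqref{Aasym}, $(q)_\infty^{-2}\ll\sqrt nA(e^{-w})$. Cauchy's estimate for the terms $j\ge2$ of \eqref{RUV} thus gives, for $m\ge1$,
\[
r(m,n)-a(N-m)\ll n^{\frac32}A\left(e^{-w}\right)e^{(N-2m)w}.
\]
By \eqref{elem} we have $m^ke^{-2mw}\le\Gamma(k+1)(2w)^{-k}$. Summing over $1\le m\le n$, we find that
\[
\sum_{m\in\Z}|m|^kr(m,n)=2\sum_{j<N}a(j)(N-j)^k+O\left(2^{-k}n^{\frac52}\sqrt\Lambda\,\Gamma(k+1)\M\right).
\]
Lemma \ref{lem:Perron} and $\eta(k)=1+O(2^{-k})$ finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range} {\rm(1)}]
Put $\Lambda_0:=2\sqrt{\kappa N}$ and $w_0:=\sqrt{\kappa/N}$, and write $k=\Lambda_0\sinh(\theta)$. Then $\Lambda=\Lambda_0\cosh(\theta)$ and $w=w_0e^\theta$. By Theorem \ref{thm:main}, the quotient in question is asymptotic to
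\begin{equation}\label{quot}
\left(\frac\kappa n\right)^{\frac k2}\frac{\M_k(A,N)}{\M_0(A,N)}=\left(\frac Nn\right)^{\frac k2}\frac{A^*(w)}{A^*(w_0)\sqrt{\cosh(\theta)}}\exp\left(-\Lambda_0\int_0^\theta x\cosh(x)dx\right).
\end{equation}
If $\lambda<\infty$, then $\theta\to0$. The factors before the exponential tend to $1$, and the exponent is $-\frac{k^2}{2\Lambda_0}+o(1)\to-\frac{\sqrt3}{4\pi}\lambda^2$. If $\lambda=\infty$, then $\Lambda_0\theta^2\to\infty$. Since $A^*(w)\ll w^2$ for all $w>0$, the expression \eqref{quot} is then $O(\exp(2\theta-\frac12\Lambda_0\theta^2))$, which tends to $0$. The last assertion follows by passing to subsequences.
\end{proof}

\section{Semi-strict unimodal sequences}\label{sec:D}

From now on $A=A_d$ and $\kappa=\frac{\pi^2}4$. We begin with some bounds for $\Psi_k$.

\begin{lemma}\label{lem:Psi}
The following hold uniformly for $k\ge0$.
\begin{enumerate}
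\item If $X>0$, then $\Psi_k(X)=\Gamma(k+1)(1+O(2^{-k}(X+X^{-3})))$.
\item If $X\ge\frac14$, then $\Gamma(k+1)\ll X\Psi_k(X)$ and $\Psi_k(\frac X4)\ll\Psi_k(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi_k^+$ and $\Psi_k^-$ be the contributions of $t>0$ and $t<0$. The inequalities $1-e^{-x}\le x$ and $e^{-x}\le6x^{-3}$ give
\[
0\le\Gamma(k+1)-\Psi_k^+(X)\le2^{-k-1}X\Gamma(k+1),\qquad\Psi_k^-(X)\ll2^{-k}X^{-3}\Gamma(k+1).
\]
This proves (1). The function
\[
X\Psi_k^+(X)=\int_{-\log(X)}^\infty(t+\log(X))^k\exp\left(-t-e^{-t}\right)dt
\]
is increasing, and it is $\gg\Gamma(k+1)$ at $X=\frac14$. This gives the first bound in (2), and also $\Psi_k^+(\frac X4)\le4\Psi_k^+(X)$. Finally, $\Psi_k^-(\frac X4)\ll X^{-3}\Gamma(k+1)\ll\Psi_k(X)$.
\end{proof}

Let $w$ be small and $|y|\le w^{4/3}$. For $\tau\ge0$ set
\[
x_\tau:=\frac{e^{-\tau z}}{2z},\qquad\xi_\tau:=\frac{e^{-\tau w}}{2w}.
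\]
If $\xi_\tau\ge1$, then $\tau w\le\log(\frac1w)$ and so $x_\tau=\xi_\tau(1+o(1))$. Hence for all $\tau\ge0$
\begin{equation}\label{xi}
|x_\tau|\le\xi_\tau,\qquad e^{-x_\tau}\ll e^{-\frac34\xi_\tau}.
\end{equation}

\begin{lemma}\label{lem:D}
If $w$ is small and $|y|\le w^{4/3}$, then uniformly for $m\ge0$
\[
R_m(q)=q^{m+2}A(q)\left(e^{-x_m}+O\left(we^{-\xi_m/2}\right)\right)+O\left(w^6e^{-mw}A\left(e^{-w}\right)\right).
\]
For $m<0$ we have $R_m(q)\ll w^6e^{-mw}A(e^{-w})$.
\end{lemma}

\begin{proof}
Let $m_0\ge1$ be the least integer with $\xi_{m_0}\le10\log(\frac1w)$, and first assume that $m\ge m_0$. We rewrite \eqref{RD} as
\[
R_m(q)=q^{m+2}A(q)\sum_{j\ge0}g_j(z)\frac{(-x_m)^j}{j!},
\]
where
\[
g_j(z):=q^{\frac{j(j+3)}2}\frac{1+q^3}{1+q^{2j+3}}\prod_{h=1}^j\frac{2hz}{(1-q^h)(1+q^{h+1})}.
\]
On the disc $|z|\le(j+2)^{-2}$, the function $\log g_j(z)$ is holomorphic and bounded uniformly in $j$, and it vanishes at $0$. Its Taylor coefficients are polynomials in $j$, since power sums are polynomials. Hence $g_j(z)=\sum_{r\ge0}p_r(j)z^r$ on this disc, with polynomials $p_r$ such that $p_0=1$ and $p_r(j)\ll(j+2)^{2r}$.

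On our arc, \eqref{elem} and $|1-q^h|\ge hwe^{-hw}$ give $g_j(z)\ll5^j$ for all $j$. We use the Taylor series if $(j+2)^2|z|\le\frac12$, and otherwise we bound $g_j(z)$ and each $p_r(j)z^r$ by $O(5^j((j+2)^2w)^{66})$. In both cases
\[
g_j(z)=\sum_{r=0}^{65}p_r(j)z^r+O\left(6^jw^{66}\right).
\]
The error contributes $O(w^{66}e^{6\xi_m})=O(w^6)$ to the sum over $j$, and $w^6\le we^{-\xi_m/2}$. For each $r$, the sum $\sum_jp_r(j)(-x)^j/j!$ is $e^{-x}$ times a polynomial in $x$. By \eqref{xi}, the terms with $r\ge1$ thus contribute $O(we^{-\xi_m/2})$. This proves the formula for $m\ge m_0$, even without the last error term.

Taking $y=0$ and $m=m_0$ gives $e^{m_0w}R_{m_0}(e^{-w})\ll w^6A(e^{-w})$. For $m<m_0$, inequality \eqref{mono} now yields
\[
|R_m(q)|\le R_m\left(e^{-w}\right)\le e^{(m_0-m)w}R_{m_0}\left(e^{-w}\right)\ll w^6e^{-mw}A\left(e^{-w}\right).
\]
If $0\le m<m_0$, then also $e^{-x_m}\ll w^6$ by \eqref{xi}. This completes the proof.
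\end{proof}

For large ranks we use a simpler estimate.

\begin{lemma}\label{lem:tail}
For $m\ge1$, $n\ge2$, and any $w>0$, we have
\[
0\le a(n-2-m)-\dm(m,n)\le\frac{4A(e^{-w})e^{(n-2-2m)w}}{1-e^{-w}}.
\]
\end{lemma}

\begin{proof}
The lower bound is \eqref{mono}. Put $r:=e^{-mw}/(1-e^{-w})$. Note that $1+q^{2j+1}$ is one of the factors of $(-q^{j+1})_\infty$. On $|q|=e^{-w}$, the $j$-th term of \eqref{RD} is therefore at most $2A(e^{-w})e^{-(m+2)w}r^{j-1}$ in absolute value. If $r\le\frac12$, we sum over $j\ge2$ and use Cauchy's estimate. If $r>\frac12$, the claim follows from $a(j)\le A(e^{-w})e^{jw}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(3)}]
Write $\M:=\M_k(A,N)$, $X(z):=e^{-\nu z}/(2z)$, and $X:=X(w)$. Only the ranks $-\sqrt{2n}\le m\le n$ occur. Negative ranks are estimated in absolute value throughout, so the proof also covers $\dm_k(n)$.

First suppose that $k\le\log(n)^2$. Then $w=\beta(1+O(\log(n)^2/\sqrt n))$ and $\nu w\le\frac12\log(n)+o(1)$. Thus $\frac14\le X\le\frac1{2w}$, and Lemma \ref{lem:Psi} gives $w\Gamma(k+1)\ll\Psi_k(X)$. We use Cauchy's theorem as in \eqref{Cauchy}. The range $|y|\ge w^{4/3}$ is again negligible by Lemma \ref{lem:minor}, and for $|y|\le w^{4/3}$ we insert Lemma \ref{lem:D}. By \eqref{elem} and $e^{\nu w}\ll w^{-1}$,
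\[
\sum_{-\sqrt{2n}\le m\le n}|m-\nu|^ke^{-(m-\nu)w}\ll\frac{\Gamma(k+1)}{w^k}\left(n+\frac{e^{2\nu w}}w\right)\ll\frac{\Gamma(k+1)}{w^{k+3}}.
\]
The error terms containing $w^6$ therefore contribute $O(w^2\Gamma(k+1)\M)=O(w\Psi_k(X)\M)$.

The remaining integrand is $A(q)e^{Nz}$ times
\begin{equation}\label{inner}
\sum_{0\le m\le n}|m-\nu|^k\left(h(m)+O\left(we^{-(m-\nu)w-\xi_m/2}\right)\right),\qquad h(\tau):=e^{-(\tau-\nu)z-x_\tau}.
\end{equation}
We may extend the sum to all $m\ge0$ at the cost of $O(e^{-\delta/w})$. With $t=(\tau-\nu)w$ we have $\xi_\tau=Xe^{-t}$. By \eqref{xi}, the derivatives in $\tau$ of $h(\tau)$ and of $e^{-t-\xi_\tau/2}$ are both $O(w\exp(-t-\frac X4e^{-t}))$. At $\tau=0$ both functions are $O(e^{-\delta/w})$. Lemmas \ref{lem:sum} and \ref{lem:Psi} thus show that \eqref{inner} equals
\[
\int_0^\infty|\tau-\nu|^kh(\tau)d\tau+O\left(w^{-k}\Psi_k(X)\right).
\]
Expanding $e^{-x_\tau}$ shows that the part $\tau>\nu$ of this integral is $z^{-k-1}\Psi_k^+(X(z))$. The part $\tau<\nu$ is
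\[
z^{-k-1}\int_0^{\nu z}t^k\exp\left(t-X(z)e^t\right)dt.
\]
We move the path to $[0,\nu w]\cup[\nu w,\nu z]$. On the second segment and on $[\nu w,\infty)$, the number $X(z)e^t$ has argument $o(1)$ and modulus $e^{\re(t)-\nu w}/(2|z|)$. The last integral is therefore $\Psi_k^-(X(z))+O(e^{-\delta/w})$. Since $|z|^{k+1}\asymp w^{k+1}$, we conclude that \eqref{inner} equals
\[
z^{-k-1}\big(\Psi_k(X(z))+O(w\Psi_k(X))\big).
\]
We now apply Lemma \ref{lem:saddle} with $G(z)=\Psi_k(X(z))$, $\rho=\frac1{8(1+\nu w)}$, and $\vartheta=w^{1/3}$. For $|z-w|\le\rho w$ we have $|\log(X(z)/X)|\le\frac17$. Hence $\re(X(z))\ge\frac X2$ and $|G(z)|\le\Psi_k(\frac X2)\ll\Psi_k(X)$. As $\rho^{-2}\ll1+\nu^2/n$, this proves the claim.

Next suppose that $k>\log(n)^2$. Put $K:=\sqrt n\log(n)$, so that $Kw=o(k)$. If $m\le\nu$ occurs as a rank, then $|m-\nu|\le K$. By \eqref{mono} and \eqref{elem},
\[
|m-\nu|^k\dm(m,n)\le\frac{\Gamma(k+1)}{(2w)^k}e^{2Kw}A\left(e^{-w}\right)e^{(N+K)w}.
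\]
If $m>\nu$, then Lemma \ref{lem:tail} and \eqref{elem} give
\[
(m-\nu)^k\big(a(n-2-m)-\dm(m,n)\big)\ll\sqrt n\,\frac{\Gamma(k+1)}{(2w)^k}A\left(e^{-w}\right)e^{Nw}.
\]
Summing over $|m|\le n$, we obtain
\[
\dm_k^+(n;\nu)=\sum_{j<N}a(j)(N-j)^k+O\left(2^{-k}e^{o(k)}\Gamma(k+1)\M\right).
\]
Both $X$ and $X^{-1}=2we^{\nu w}$ are at most $e^{o(k)}$. Lemma \ref{lem:Perron} and Lemma \ref{lem:Psi} (1) therefore complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range} {\rm(2)}]
Let $\mathcal G$ be a random variable with the Gumbel density $\exp(-t-e^{-t})$. Then $X\Psi_k(X)=\E|\mathcal G+\log(X)|^k$. Moreover, $\E e^{s\mathcal G}$ equals $\Gamma(1-s)$ for $s<1$ and is infinite otherwise. By Theorem \ref{thm:main} we may replace $\dm_k(n)$ by $\dm_k^+(n;0)$, and so allow real $k$.

Suppose that $k\le\log(n)$. Identity \eqref{quot} also holds for $A_d$, and it gives $\M_k(A,N)\sim\beta^{-k}\M_0(A,N)$. Since $\frac1{2w}\sim\frac{\sqrt n}\pi$, the quotient in question is asymptotic to
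\[
\E\left|1+\frac{2(\mathcal G-\log(\pi)+o(1))}{\log(n)}\right|^k.
\]
If $s<1$, then $|1+x|^k\le e^{k|x|}$ and dominated convergence give the limit $\pi^{-s}\Gamma(1-s)$. If $s\ge1$, then Fatou's lemma gives the limit $\infty$. The case $k>\log(n)$ follows from the case $k=\log(n)$ by H\"older's inequality.

Finally, $\pi^{-s}\Gamma(1-s)$ is strictly log-convex on $[0,1)$ and equals $1$ at $s=0$ and $s=\frac12$. Hence it equals $1$ nowhere else.
\end{proof}

\section{Asymptotics for $\dm(m,n)$}\label{sec:point}

\begin{proof}[Proof of Theorem \ref{thm:Gumbel} and Theorem \ref{thm:point} {\rm(1)}]
Take $k=0$ in \eqref{saddle}, so that $w=\sqrt{\kappa/N}$. Cauchy's theorem, Lemma \ref{lem:minor}, Lemma \ref{lem:saddle} with $G(z)=z$, and \eqref{Aasym} give, as $N\to\infty$,
\begin{equation}\label{aN}
a(N)=w\M_0(A,N)(1+O(w))=\frac{e^{\pi\sqrt N}}{32N}(1+O(w)).
\end{equation}
Since $\Psi_0(X)=X^{-1}$, Theorem \ref{thm:main} similarly gives $\dm(n)=\frac1{16n}e^{\pi\sqrt n}(1+O(n^{-1/2}))$.

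Now put $N=n-2-m$ and $\varepsilon:=\log(n)^2/\sqrt n$, and suppose that $0\le m\le2\sqrt n\log(n)$. We use Lemmas \ref{lem:minor} and \ref{lem:D}, and then Lemma \ref{lem:saddle} with $G(z)=z\exp(-e^{-mz}/(2z))$, $\rho=\frac1{8(1+mw)}$, and $\vartheta=w^{1/3}$. As in Section \ref{sec:D}, we may take $G_0\ll we^{-\xi_m/2}$. With \eqref{aN} this yields
\[
\dm(m,n)=a(N)\left(e^{-\xi_m}+O\left(\varepsilon e^{-\xi_m/2}+w^5\right)\right).
\]
In this range we have $w=\beta(1+O(\log(n)/\sqrt n))$ and $\pi\sqrt N=\pi\sqrt n-m\beta+O(\varepsilon)$. Since $e^{-m\beta}=2\beta e^{-t_m}$, it follows that $\xi_m=e^{-t_m}(1+O(\varepsilon))$ and
\begin{align}
\dm(m,n)&=a(N)\left(\exp\left(-e^{-t_m}\right)+O\left(\varepsilon\exp\left(-\tfrac14e^{-t_m}\right)+n^{-\frac52}\right)\right),\label{local}\\
a(N)&=\dm(n)\beta e^{-t_m}(1+O(\varepsilon)).\nonumber
\end{align}
We have $\sum_m\beta\exp(-t_m-\frac14e^{-t_m})\ll1$ and $\sum_{m\ge0}\beta e^{-t_m}\ll\sqrt n$. Our range of $m$ therefore contributes $O(\varepsilon)$ to the sum in Theorem \ref{thm:Gumbel}. The numbers $\beta\exp(-t_m-e^{-t_m})$ have sum $1+O(\beta)$ inside this range and $O(\beta)$ outside it. Hence the probabilities $\dm(m,n)/\dm(n)$ have sum $O(\varepsilon)$ outside it, and the bound in Theorem \ref{thm:Gumbel} follows. The stated limit holds because $m=\frac1\pi\sqrt n\log(n)+x\sqrt n$ corresponds to $t_m=\log(\pi)+\frac{\pi x}2$.

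Equation \eqref{local} also proves Theorem \ref{thm:point} (1) for $m\le2\sqrt n\log(n)$. For larger $m$ we have $\exp(-e^{-t_m})=1+O(n^{1/2-\pi})$. If $N=0$, then $\dm(m,n)=a(0)=1$. If $N\ge1$, then \eqref{aN} and $a(N)\ge1$ give $A(e^{-w})e^{Nw}\ll N^{3/4}a(N)$. Since $w\ge\beta$, Lemma \ref{lem:tail} gives $\dm(m,n)=a(N)(1+O(n^{5/4-\pi}))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point} {\rm(2)}]
The series $P$ has non-negative coefficients. The convex hull of its exponents contains the region above the polygon through the points $(r,r)$ and $(-r,\binom{r+1}2)$ for $r\in\N_0$. Our hypotheses place $(m-1,n)$ strictly above this polygon. Hence the strictly convex function $F$ tends to infinity as $|\alpha|+w\to\infty$. It also does so at the boundary of its domain, where the product diverges. Thus $F$ has a unique minimum point $(\alpha,w)$.

Put $s:=-\alpha/w>-1$. For $j\ge1$ let $X_j\in\N_0$ and $Y_j\in\{0,1\}$ be independent random variables, which take the value $r$ with probabilities proportional to $e^{-w(j+s)r}$ and $e^{-w(j-s)r}$, respectively. Set
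\[
R:=\sum_{j\ge1}(X_j-Y_j),\qquad S:=\sum_{j\ge1}j(X_j+Y_j),\qquad S':=S+sR.
\]
At the minimum we have $\E R=m-1$ and $\E S=n$. The covariance matrices of $(R,S)$ and $(R,S')$ both have determinant $\mathcal H$.

\emph{Step 1: we have $w\to0$ and $s\to\infty$.} Suppose that $w\ge w_0>0$ along a subsequence. If $s\le1$ along a further subsequence, then
\begin{equation}\label{SR}
n-m+1=\sum_{j\ge1}\big((j-1)\E X_j+(j+1)\E Y_j\big)
\end{equation}
is bounded, which contradicts $m\le\mu$. If $s>1$, put $J:=\lfloor s\rfloor$. Then $\E X_j\ll e^{-w_0(j+J)}$ and $\E Y_j-\mathbf 1_{j\le J}\ll e^{-w_0|j-J|}$, with constants depending on $w_0$. With $r:=1-m$, we obtain
\[
r=J+O(1),\qquad n-Jr=\E(S+JR)=-\tfrac12J(J-1)+O(1).
\]
Hence $n=\frac12r(r+1)+O(1)$. This forces $m<0$ and $\ell=O(1)$, again a contradiction. Thus $w\to0$.

Suppose next that $s$ is bounded along a subsequence. Comparing the sums in $\E R$ and \eqref{SR} with integrals gives
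\[
m\ge\frac{\log(1/w)-O(1)}w,\qquad n-m=\frac\kappa{w^2}+O\left(\frac{\log(1/w)}w\right).
\]
Since $m\le\mu$, these imply $w^{-1}=\beta^{-1}+O(\log(n))$, and then $m\ge\mu-O(\sqrt n)$. This contradicts $t_m\to-\infty$.

\emph{Step 2: Fourier inversion.} Let $\zeta=e^{\alpha+i(\theta+sy)}$ and $q=e^{-w+iy}$. Then
\[
Z:=\zeta^2q^{-1}=\exp\big(-w(2s-1)+i(2\theta+(2s-1)y)\big)
\]
satisfies $|Z|\le e^{-w}$ for large $n$. By \eqref{Dprod} we have $D=(\zeta P+\zeta(\zeta-1))/(1+Z)$. The expansion of $\zeta(\zeta-1)/(1+Z)$ contains no positive power of $q$. Therefore
\begin{equation}\label{Fourier}
\dm(m,n)=\frac{e^{F(\alpha,w)}}{4\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi\frac{\varphi(\theta,y)}{1+Z}d\theta\,dy,
\end{equation}
where $\varphi$ is the characteristic function of $(R-\E R,S'-\E S')$.

\emph{Step 3: the Gaussian limit.} We have
\[
b_j:=\Var(X_j)=\frac1{4\sinh^2(w(j+s)/2)},\qquad f_j:=\Var(Y_j)=\frac1{4\cosh^2(w(j-s)/2)}.
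\]
Summing gives $\Var(R)\asymp\sigma^2:=w^{-1}+w^{-2}s^{-1}$ and $\Var(S')\ll w^{-3}$. Let $I$ be the set of integers $j$ with $0<j-s\le w^{-1}$, and put $u_j:=(j-s)y-\theta$. Then $f_j\gg1$ on $I$, and
\begin{equation}\label{quad}
\sum_{j\in I}u_j^2\gg\frac{\theta^2}w+\frac{y^2}{w^3}.
\end{equation}
Hence $\Var(\theta R+yS')\gg y^2w^{-3}\gg\Var(yS')$. The triangle inequality for standard deviations now gives
\[
\Var(\theta R+yS')\asymp\sigma^2\theta^2+y^2w^{-3}.
\]
Thus the eigenvalues of the covariance matrix of $(R/\sigma,w^{3/2}S')$ are bounded away from $0$ and $\infty$. In particular, $\mathcal H\asymp\sigma^2w^{-3}\ll w^{-5}$. It suffices to prove the theorem along subsequences on which this matrix converges.

The third absolute central moments of $X_j$ and $Y_j$ are $O(b_j(1+\frac1{w(j+s)}))$ and $O(f_j)$. Consequently, the third absolute central moments of the summands of $R/\sigma$ add up to $O(\sigma^{-1}(1+\frac1{ws}))=O(w^{1/2}+s^{-1/2})$. For $w^{3/2}S'$ they add up to $O(w^{1/2})$. By Lyapunov's central limit theorem, $\varphi(\theta/\sigma,w^{3/2}y)$ converges pointwise to the Gaussian characteristic function with the limiting covariance matrix. At the same rescaled points we have
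\[
Z-e^{2\alpha}\ll e^{-2ws}\left(w+\frac{|\theta|}\sigma+sw^{\frac32}|y|\right)\to0.
\]

\emph{Step 4: domination.} We use the formulas
\[
\left|\E e^{iuY_j}\right|\le e^{-2f_j\sin^2(u/2)},\qquad\left|\E e^{iuX_j}\right|=\left(1+4b_j\sin^2(u/2)\right)^{-\frac12}.
\]
If $\frac w2\le|y|\le\pi$, then
\[
2\sum_{j\in I}\sin^2\left(\frac{u_j}2\right)\ge|I|-\left|\frac{\sin(|I|y/2)}{\sin(y/2)}\right|\gg\frac1w.
\]
If $|y|\le\frac w2$, then $|u_j|\le\pi+\frac12$ on $I$. By \eqref{quad}, the $Y_j$ then contribute to $|\varphi|$ a factor of at most
\begin{equation}\label{Ybound}
\exp\left(-\delta\left(\frac{\theta^2}w+\frac{y^2}{w^3}\right)\right).
\end{equation}
Since $|1+Z|\gg w$, the part of the integral in \eqref{Fourier} outside $\Omega:=\{|\theta|\le\frac14,\ |y|\le\frac w2\}$ is $O(e^{-\delta/w})$. This is $o(\mathcal H^{-1/2})$.

On $\Omega$ we have $|1+Z|\ge\frac12$, because either $|Z|\le e^{-1}$ or $|\arg(Z)|\le1$. We claim that on $\Omega$ also
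\begin{equation}\label{dom}
\varphi(\theta,y)\ll\frac{\exp(-\delta y^2w^{-3})}{1+\sigma^2\theta^2}.
\end{equation}
If $s>w^{-1}$, then $\sigma^2\asymp w^{-1}$ and \eqref{Ybound} suffices. So let $s\le w^{-1}$, in which case $\sigma^2\asymp w^{-2}s^{-1}$. If $|\theta|\le4s|y|$, then $\sigma^2\theta^2\ll y^2w^{-3}$ and \eqref{Ybound} again suffices. Otherwise, for $j\le s$ we have $\frac12|\theta|\le|\theta+(j+s)y|\le\frac38$ and $b_j\gg\sigma^2/s$. These $X_j$ contribute a further factor of at most
\[
\left(1+\frac{\delta\sigma^2\theta^2}s\right)^{-\lfloor s\rfloor/2}\ll\frac1{1+\sigma^2\theta^2}.
\]
This proves \eqref{dom}. By Step 3 and dominated convergence, the integral in \eqref{Fourier} is asymptotic to $2\pi/((1+e^{2\alpha})\sqrt{\mathcal H})$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point} {\rm(3)}]
If a sequence of rank $m<0$ has a part after the peak, then the peak and the parts before it form at least $|m|+2$ distinct integers. This forces $\ell\ge|m|+3$. Hence $\dm(m,n)$ counts the partitions of $n$ into $|m|+1$ distinct parts. Removing a staircase leaves an arbitrary partition of $\ell$ into at most $|m|+1$ parts, and this last condition holds automatically.
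\end{proof}

\end{document}
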